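\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}

\title[The invariance principle under weak dependence]
{A short proof of the invariance principle\\
for weakly dependent stationary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F17}

\begin{document}

\begin{abstract}
We give a short proof of the weak invariance principle of Doukhan and
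Wintenberger (2007) for $\kappa$- and $\lambda$-weakly dependent stationary
sequences with a moment of order $m>2$. The distance between the characteristic
function of a partial sum and the matching Gaussian one is almost subadditive in
the number of terms. This fact yields both the Gaussian limit and tightness. The
proof also needs less decay: the exponents $\kappa>2+\frac1{m-2}$ and
$\lambda>4+\frac2{m-2}$ become $\kappa>1$ and $\lambda>1+\frac1{m-2}$, and
neither of the new thresholds can be lowered.
\end{abstract}

\maketitle

\section{Introduction}

Consider a centered, strictly stationary real sequence $(X_t)_{t\in\Z}$ with
partial sums $S_n=X_1+\cdots+X_n$. We ask for Donsker's theorem when the only
information on its dependence is a bound on covariances between Lipschitz
functions of the past and of the future.

Conditions of this kind were introduced by Doukhan and Louhichi \cite{DL}, who
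obtained an invariance principle from moments of order larger than $4$. Fewer
moments suffice when more structure is present. Newman and Wright \cite{NW} treat
associated sequences, and Dedecker and Doukhan \cite{DD} treat a causal condition
for which projective criteria are available. For $(BL,\theta)$-dependence, in
which the covariance bound grows only with the size of the smaller group of
variables, see Bulinski and Shashkin \cite{BS}. Demichev \cite{De} announced that
under this condition any polynomial decay and any moment of order above $2$ are
enough. Arab and Oliveira \cite{AO} study a related condition with moments of
order above $4$.

For the non-causal coefficients $\kappa(r)$ and $\lambda(r)$, the invariance
principle with a moment of order $m>2$ is due to Doukhan and Wintenberger
\cite{DW}; see also the survey \cite{DN}. Their proof has two parts. The first is
an induction which bounds a moment of $S_n$ of order above $2$. It truncates the
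variables at every step, estimates mixed moments of two blocks, and keeps separate
accounts for $\kappa$ and $\lambda$. The second part feeds this bound into
Lindeberg's method with Bernstein blocks. Bardet, Doukhan, Lang and Ragache
\cite{BDLR} shortened the Lindeberg step, but for this application they still rely
on the blocks and on the moment bound.

We replace both parts by the single inequality
\begin{equation}\label{eq:main}
\bigl|\E e^{itS_n}-e^{-t^2\E S_n^2/2}\bigr|\le C\,n\,|t|^{2+\delta},
\qquad n\ge1,\ t\in\R,
\end{equation}
for some $\delta>0$. For independent variables the left-hand side is subadditive
in $n$, so \eqref{eq:main} follows from the case $n=1$. Under weak dependence,
subadditivity fails by at most $Ct^2n^{1-\eps}$. By Taylor's formula it also fails
by at most $C|t|^{m\wedge3}n^3$. A geometric mean of these two bounds is of order
higher than $2$ in $t$ and sublinear in $n$, and this is enough for
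\eqref{eq:main}. Replacing $t$ by $t/\sqrt n$ then gives the central limit
theorem, while integrating in $t$ gives the moment bound needed for tightness.

The individual tools are known. Factorizing characteristic functions with an error
of order $t^2$ is Newman's idea \cite{Ne}, and removing a short stretch of indices
to create a gap is Bernstein's. Induction by halving was used for moments by
Ibragimov \cite{Ib}, and later in \cite{BS,DW}. Dividing a difference of
characteristic functions by $|t|^{2+\delta}$ gives the Fourier distance that
Goudon, Junca and Toscani \cite{GJT} apply to independent sums. The formula
expressing absolute moments through characteristic functions is that of Hsu and
von Bahr, see \cite{vB}. Finally, the truncation in Lemma~\ref{lem:cov} is the one
used for $\cov(X_0,X_r)$ in \cite[Section~4.1]{DW}, applied here to functions of
whole blocks. The contribution of this note is to combine these tools so that
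\eqref{eq:main} comes first, with no previous bound on higher moments of $S_n$
beyond Minkowski's inequality.

Section~\ref{sec:results} contains the definitions and the statements.
Section~\ref{sec:examples} shows by two examples that the exponents are optimal;
it is not used afterwards. The proofs are in Section~\ref{sec:proofs}. They use no
result of \cite{DW}, and the only theorem quoted in them is Billingsley's
criterion for convergence in $D([0,1])$.

\section{Definitions and main results}\label{sec:results}

\subsection{Weak dependence assumptions}

For a function $f$ on $\R^u$, let $\Lip f$ be its Lipschitz constant for the norm
$|x_1|+\cdots+|x_u|$. Two tuples of integers $\mathbf s=(s_1,\dots,s_u)$ and
$\mathbf t=(t_1,\dots,t_v)$ are \emph{$r$-separated} if
\[
s_1\le\cdots\le s_u\le s_u+r\le t_1\le\cdots\le t_v .
\]
We write $X_{\mathbf s}=(X_{s_1},\dots,X_{s_u})$.

\begin{definition}[\cite{DL,DW}]\label{def:wd}
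The sequence $(X_t)$ is \emph{$\kappa$-weakly dependent}, with coefficients
$\kappa(r)\downarrow0$, if
\[
|\cov(f(X_{\mathbf s}),g(X_{\mathbf t}))|\le uv\,\Lip f\,\Lip g\;\kappa(r)
\]
for all $r\ge0$, all $r$-separated $\mathbf s,\mathbf t$, and all real Lipschitz
functions $f,g$ bounded by $1$ in absolute value. It is \emph{$\lambda$-weakly
dependent}, with coefficients $\lambda(r)\downarrow0$, if for the same
$r,\mathbf s,\mathbf t,f,g$,
\[
|\cov(f(X_{\mathbf s}),g(X_{\mathbf t}))|
\le(uv\,\Lip f\,\Lip g+u\Lip f+v\Lip g)\,\lambda(r).
\]
\end{definition}

\subsection{Main results}

Throughout, $(X_t)_{t\in\Z}$ is strictly stationary and satisfies
\begin{equation}\label{eq:mom}
\E X_0=0,\qquad \mu:=\E|X_0|^m<\infty\quad\text{for some real }m>2 .
\end{equation}
Let $W$ be a standard Brownian motion, and set $S_0=0$ and
\[
\sigma_n^2=\E S_n^2,\qquad \sigma^2=\sum_{k\in\Z}\cov(X_0,X_k),\qquad
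W_n(t)=\frac{S_{[nt]}}{\sqrt n}\quad(0\le t\le1).
\]

\begin{theorem}[$\kappa$-dependence]\label{th:kappa}
Suppose that \eqref{eq:mom} holds and that $(X_t)$ is $\kappa$-weakly dependent
with $\kappa(r)=O(r^{-\kappa})$ for some $\kappa>1$. Then the series $\sigma^2$
converges absolutely, and $W_n\to\sigma W$ in distribution in the Skorohod space
$D([0,1])$.
\end{theorem}

\begin{theorem}[$\lambda$-dependence]\label{th:lambda}
Suppose that \eqref{eq:mom} holds and that $(X_t)$ is $\lambda$-weakly dependent
with $\lambda(r)=O(r^{-\lambda})$ for some $\lambda>1+\frac1{m-2}$. Then the
conclusions of Theorem~\ref{th:kappa} hold.
\end{theorem}

\begin{remark}
The two theorems of \cite[Section~2.2]{DW} are these statements under the stronger
assumptions $\kappa>2+\frac1{m-2}$ and $\lambda>4+\frac2{m-2}$. The value
$\sigma=0$ is allowed.
\end{remark}

Both theorems come from the following estimate.

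\begin{proposition}\label{prop:fourier}
Under the assumptions of either theorem, there are $\delta\in(0,1)$ and $C<\infty$
such that
\[
d_n(t):=\bigl|\E e^{itS_n}-e^{-t^2\sigma_n^2/2}\bigr|\le C\,n\,|t|^{2+\delta}
\qquad\text{for all }n\ge1,\ t\in\R .
\]
\end{proposition}

\begin{remark}
In particular $d_n(t/\sqrt n)\le C|t|^{2+\delta}n^{-\delta/2}$. We do not optimize
$\delta$. The rates of convergence in \cite[Section~4.4]{DW} are separate results,
better than this one when the coefficients decay quickly, and we do not reprove
them.
\end{remark}

\section{Examples}\label{sec:examples}

The models of \cite[Section~3]{DW} are handled there by bounding their dependence
coefficients, so the theorems above can be applied to them in the same way. Here
we show that each theorem fails at its critical exponent.

\subsection{A Gaussian sequence}

By P\'olya's criterion there is a centered stationary Gaussian sequence with
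$\cov(X_0,X_k)=(1+|k|)^{-1}$. Gaussian sequences are $\kappa$-weakly dependent
with $\kappa(r)=O(\sup_{k\ge r}|\cov(X_0,X_k)|)$, see \cite{DL}. Thus
$\kappa(r)=O(r^{-1})$ and all moments are finite, but $\sigma^2=\infty$.

\subsection{A sum of sparse moving averages}

Fix $m>2$. For $k\ge1$ put $p_k=2^{-km/(m-2)}$ and $h_k=k^{-1/2}2^{k/(m-2)}$. Let
$\xi_{k,j}$, $k\ge1$, $j\in\Z$, be independent symmetric variables with
$|\xi_{k,j}|=h_k$ with probability $2^{-k}p_k$, and $\xi_{k,j}=0$ otherwise.
Define
\[
X_t=\sum_{k\ge1}\ \sum_{0\le j<2^k}\xi_{k,t-j}.
\]
The variances of the summands add up to $\sum p_kh_k^2=\sum k^{-1}2^{-k}$, and
their $m$-th absolute moments add up to $\sum p_kh_k^m=\sum k^{-m/2}$. Both sums
are finite, so \eqref{eq:mom} holds by Rosenthal's inequality.

Let $X_t'$ be the part of $X_t$ with $2^k\le r$. If $\mathbf s,\mathbf t$ are
$r$-separated, then $X'_{\mathbf s}$ and $X'_{\mathbf t}$ are independent. Hence,
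for $f,g$ as in Definition~\ref{def:wd},
\[
|\cov(f(X_{\mathbf s}),g(X_{\mathbf t}))|\le2(u\Lip f+v\Lip g)\,\E|X_0-X_0'| .
\]
We may therefore take $\lambda(r)=2\sum_{2^k>r}p_kh_k=O(r^{-1-1/(m-2)})$. Yet the
covariances are nonnegative, and $\sigma^2=\sum2^kp_kh_k^2=\sum1/k=\infty$.

\section{Proofs of the main results}\label{sec:proofs}

The letter $C$ denotes constants which depend only on the law of the sequence, on
its dependence coefficients and on the fixed exponents. The variable $N$ is
standard normal, and empty sums are zero. For complex variables,
$\cov(U,V)=\E UV-\E U\,\E V$. Set
\[
a=\kappa\quad\text{for Theorem~\ref{th:kappa}},\qquad
a=\lambda\,\frac{m-2}{m-1}\quad\text{for Theorem~\ref{th:lambda}}.
\]
In both cases the assumption on the exponent says exactly that $a>1$.

\subsection{Covariances}

The first lemma merges the two cases.

\begin{lemma}\label{lem:cov}
If $r\ge1$, the tuples $\mathbf s,\mathbf t$ are $r$-separated, and $F,G$ are
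complex Lipschitz functions, not necessarily bounded, then
\[
|\cov(F(X_{\mathbf s}),G(X_{\mathbf t}))|\le C\,uv\,\Lip F\,\Lip G\;r^{-a}.
\]
\end{lemma}

\begin{proof}
After taking real and imaginary parts, subtracting constants and rescaling, we may
assume that $F,G$ are real and vanish at $0$, with $\Lip F\le1/u$ and
$\Lip G\le1/v$. We must bound the covariance of $U=F(X_{\mathbf s})$ and
$V=G(X_{\mathbf t})$ by $Cr^{-a}$. By Minkowski's inequality, $\E|U|^m\le\mu$ and
$\E|V|^m\le\mu$.

For $T\ge1$ let $\bar U=(U\wedge T)\vee(-T)$, and define $\bar V$ likewise.
Definition~\ref{def:wd}, applied to $\bar U/T$ and $\bar V/T$, gives
\[
|\cov(\bar U,\bar V)|\le\kappa(r),\qquad\text{respectively}\qquad
|\cov(\bar U,\bar V)|\le(1+2T)\lambda(r).
\]
Since $|U-\bar U|\le T^{2-m}|U|^{m-1}$, and similarly for $V$, H\"older's
inequality gives
\[
|\cov(U,V)-\cov(\bar U,\bar V)|
\le|\cov(U-\bar U,V)|+|\cov(\bar U,V-\bar V)|\le4\mu T^{2-m}.
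\]
Let $T\to\infty$ in the first case, and take $T=r^{\lambda/(m-1)}$ in the second.
\end{proof}

In particular $|\cov(X_0,X_r)|\le Cr^{-a}$. So the series $\sigma^2$ converges
absolutely, and expanding the squares shows that
\begin{equation}\label{eq:var}
\frac{\sigma_n^2}{n}\to\sigma^2,\qquad
\Bigl\|\sum_{j\in J}c_jX_j\Bigr\|_2\le C\sqrt{\#J}
\quad\text{for finite $J\subset\Z$ and }c_j\in[-1,1].
\end{equation}
Next we treat two blocks with no gap between them.

\begin{lemma}\label{lem:adj}
Put $\eps=\frac{a-1}{2a+1}\in(0,\frac12)$. Let $n\ge1$ and $0\le k\le l\le n$, and
let $A=\sum_{0<j\le k}c_jX_j$ and $B=\sum_{k<j\le l}c_jX_j$ with $c_j\in[-1,1]$.
Then every Lipschitz function $f:\R\to\C$ satisfies
\[
|\cov(f(A),f(B))|\le C(\Lip f)^2\,n^{1-\eps}.
\]
\end{lemma}

\begin{proof}
We may assume $f(0)=0$ and $\Lip f\le1$. Let $q=\lceil n^{1-2\eps}\rceil$ and
$B'=\sum_{k+q<j\le l}c_jX_j$. By Lemma~\ref{lem:cov}, the Cauchy--Schwarz
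inequality and \eqref{eq:var},
\[
|\cov(f(A),f(B))|\le|\cov(f(A),f(B'))|+\|A\|_2\|B-B'\|_2
\le Cn^2q^{-a}+C\sqrt{nq}.
\]
Both terms are at most $Cn^{1-\eps}$, because $2-a(1-2\eps)=1-\eps$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fourier}}

Fix $t$, write $d_n=d_n(t)$, and put $\zeta=(m-2)\wedge1$. For $0\le b\le\zeta$ we
have $|e^{ix}-1-ix+x^2/2|\le x^2\wedge|x|^3\le|x|^{2+b}$. The variables $S_n$ and
$\sigma_nN$ have the same first two moments, and their $L^m$ norms are at most
$Cn$. Therefore
\begin{equation}\label{eq:taylor}
d_n\le C\,n^3|t|^{2+b},\qquad0\le b\le\zeta .
\end{equation}

Now let $n=k+l$ with $k,l\ge1$. Apply Lemma~\ref{lem:adj} to $A=S_k$ and
$B=S_n-S_k$, once with $f(x)=e^{itx}$ and once with $f(x)=x$. By stationarity,
\[
\bigl|\E e^{itS_n}-\E e^{itS_k}\,\E e^{itS_l}\bigr|\le Ct^2n^{1-\eps},\qquad
|\sigma_n^2-\sigma_k^2-\sigma_l^2|\le Cn^{1-\eps}.
\]
Recall that $|zw-z'w'|\le|z-z'|+|w-w'|$ on the closed unit disc, and that
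$|e^{-x}-e^{-y}|\le|x-y|$ for $x,y\ge0$. It follows that
\[
d_n-d_k-d_l\le Ct^2n^{1-\eps}.
\]
The left-hand side is also at most $d_n\le Cn^3|t|^{2+\zeta}$. We combine the two
bounds by $x\wedge y\le x^{1-\theta}y^\theta$ with $\theta=\eps/3$, and obtain
\begin{equation}\label{eq:subadd}
d_n\le d_k+d_l+C|t|^{2+\delta}n^{\beta},\qquad
\delta=\theta\zeta,\quad\beta=1-\theta(1-\eps)<1 .
\end{equation}

Let $M_j=\max_{1\le n\le2^j}d_n$. Every integer in $[2,2^{j+1}]$ is a sum of two
integers in $[1,2^j]$, so \eqref{eq:subadd} gives
\[
\frac{M_{j+1}}{2^{j+1}}\le\frac{M_j}{2^j}+C|t|^{2+\delta}\,2^{-j(1-\beta)} .
\]
Moreover $M_0\le C|t|^{2+\delta}$, by \eqref{eq:taylor} with $b=\delta$. Summing
the geometric series, we get $M_j\le C2^j|t|^{2+\delta}$ for every $j\ge0$. It
remains to choose $j$ with $n\le2^j<2n$.\qed

\subsection{A moment bound}

\begin{lemma}\label{lem:moment}
With $\Delta=2+\delta/2$, we have $\E|S_n|^\Delta\le Cn^{\Delta/2}$ for all
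$n\ge1$.
\end{lemma}

\begin{proof}
The function $\cos y-1+y^2/2$ is positive for $y\ne0$ and is $O(y^2\wedge y^4)$.
As $2<\Delta<4$, a change of variable shows that, for some
$c_\Delta\in(0,\infty)$,
\[
|x|^\Delta=c_\Delta\int_0^\infty\Bigl(\cos tx-1+\frac{t^2x^2}2\Bigr)
\frac{dt}{t^{1+\Delta}},\qquad x\in\R .
\]
Take expectations with $x=S_n$ and with $x=\sigma_nN$, using Tonelli's theorem.
The quadratic terms agree, so
\[
\E|S_n|^\Delta\le\sigma_n^\Delta\,\E|N|^\Delta
+c_\Delta\int_0^\infty\frac{d_n(t)}{t^{1+\Delta}}\,dt .
\]
The first term is at most $Cn^{\Delta/2}$ by \eqref{eq:var}. The integral is at
most $Cn$: use Proposition~\ref{prop:fourier} for $t\le1$ and $d_n(t)\le2$ for
$t>1$.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:kappa} and~\ref{th:lambda}}

We use the following case of \cite[Theorem~13.5]{Bi}. Suppose that the
finite-dimensional distributions of $W_n$ converge to those of a continuous
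process, and that for some $\gamma>1$
\begin{equation}\label{eq:tight}
\E\bigl(|W_n(t)-W_n(t')|^\gamma\,|W_n(t'')-W_n(t)|^\gamma\bigr)\le C(t''-t')^\gamma
\end{equation}
for all $n\ge1$ and $0\le t'\le t\le t''\le1$. Then $W_n$ converges in
distribution to that process in $D([0,1])$.

\emph{Finite-dimensional distributions.} Fix $0=t_0<t_1<\cdots<t_h\le1$ and real
numbers $x_1,\dots,x_h$. Put $Z_p=W_n(t_p)-W_n(t_{p-1})$ and $x=1+\max_p|x_p|$.
Apply Lemma~\ref{lem:adj} with $f(y)=e^{ixy/\sqrt n}$, and with $c_j=x_p/x$ for
$[nt_{p-1}]<j\le[nt_p]$. This gives
\[
\bigl|\cov\bigl(e^{i(x_1Z_1+\cdots+x_{p-1}Z_{p-1})},e^{ix_pZ_p}\bigr)\bigr|
\le Cx^2n^{-\eps},\qquad2\le p\le h .
\]
Hence $\E e^{i\sum_px_pZ_p}=\prod_p\E e^{ix_pZ_p}+o(1)$. With
$n_p=[nt_p]-[nt_{p-1}]$, stationarity, Proposition~\ref{prop:fourier} and
\eqref{eq:var} yield
\[
\E e^{ix_pZ_p}=e^{-x_p^2\sigma_{n_p}^2/(2n)}+O(n^{-\delta/2})
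\longrightarrow e^{-x_p^2\sigma^2(t_p-t_{p-1})/2}.
\]
So $(Z_1,\dots,Z_h)$ converges in distribution to the corresponding vector of
increments of $\sigma W$.

\emph{Tightness.} We check \eqref{eq:tight} with $\gamma=\Delta/2>1$. If
$t''-t'<1/n$, one of the two increments vanishes. Otherwise
$[nt'']-[nt']\le2n(t''-t')$, so by Lemma~\ref{lem:moment} each increment has
$\Delta$-th absolute moment at most $C(t''-t')^{\Delta/2}$. The Cauchy--Schwarz
inequality now gives \eqref{eq:tight}, and both theorems are proved.\qed

\end{document}
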